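\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}(3)}
\newcommand{\Sp}{\mathrm{Sp}(2)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Invariant Laplacian expanders and shrinkers]{SU(3)-invariant expanders and Sp(2)-invariant shrinkers in Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete $\SU$-invariant expanding solitons of Laplacian flow on $\Lambda^2_-\CP^2$. They form a $2$-parameter family of asymptotically conical (AC) expanders, bounded by a $1$-parameter family with quadratic-exponential volume growth. Taking asymptotic cones identifies the AC family homeomorphically with an explicit open set of closed $\mathrm G_2$-cones. In particular, exactly two invariant expanders emerge from the cone of the explicit Haskins--Nordstr\"om shrinker, and both change the way in which the cone is resolved. We also show that the explicit shrinker on $\Lambda^2_-\mathbb S^4$ is the only complete $\Sp$-invariant shrinker. These results prove conjectures of Haskins, Juneman and Nordstr\"om.
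\end{abstract}

\maketitle

\section{Introduction and main results}

Haskins, Juneman and Nordstr\"om \cite[Theorems A and B]{HJN} classified the complete $\Sp$-invariant Laplacian expanders and found their asymptotic cones. Their ODE system is the restriction to a $3$-dimensional invariant manifold of the $5$-dimensional system for $\SU$-invariant solitons. For the larger system, and for shrinkers, they made several conjectures supported by numerical evidence. This paper has two aims:
\begin{enumerate}
\item to extend their classification to the full $\SU$-invariant system, proving their conjectures about complete expanders together with a uniqueness theorem for the expander with a given cone;
\item to prove their conjecture on the uniqueness of the $\Sp$-invariant shrinker, with no assumption on its asymptotic geometry.
\end{enumerate}

\subsection{Cohomogeneity-one Laplacian solitons}

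A closed $\mathrm G_2$-structure $\varphi$ is a \emph{Laplacian soliton} if $\Delta_\varphi\varphi=\lambda\varphi+L_X\varphi$ for some vector field $X$ and constant $\lambda$. It is an expander, steady or a shrinker according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. By an $\SU$-invariant soliton we mean one with principal orbit $\SU/\mathbb T^2$. Up to discrete symmetries it has the form
\[
\varphi=(f_1^2\omega_1+f_2^2\omega_2+f_3^2\omega_3)\wedge dt+f_1f_2f_3\,\alpha,\qquad X=u\,\partial_t,
\]
where $t$ is arclength, the $f_i$ are positive functions of $t$, and $\omega_i,\alpha$ are invariant forms with $d\omega_i=\frac12\alpha$.

The local theory is due to Haskins and Nordstr\"om \cite{HN}. A complete soliton closes smoothly on a singular orbit $\CP^2$, where one $f_k$ vanishes. For each $\lambda$ and $k$ the smoothly-closing solitons form a family $\cS^k_\lambda(b,c)$ with $b>0$ and $c\in\R$. The three values of $k$ give three topologically different ways to fill in the link. They differ by permuting indices, so we work with $\cS_\lambda(b,c):=\cS^1_\lambda(b,c)$.

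This soliton is a rescaling of $\cS_q(1,c/b)$, where $q=\lambda b^2$. Changing the sign of $c$ exchanges $f_2$ and $f_3$. The solutions with $c=0$ have $f_2=f_3$, and they also describe all smoothly-closing $\Sp$-invariant solitons on $\Lambda^2_-\mathbb S^4$.

The closed invariant cones are given by $f_i=c_it$ with $6c_1c_2c_3=c_1^2+c_2^2+c_3^2$. Each ray in $\R^3_{>0}$ contains exactly one such triple. As in \cite{HJN}, a soliton is \emph{AC with rate $-2$} if $f_i=c_it+O(t^{-1})$ after a translation of $t$.

Completeness of $\cS_\lambda(b,c)$ was decided for $\lambda=0$ in \cite{HN}, and for $\lambda>0$, $c=0$ in \cite{HJN}. It is also explained in \cite[\S9.2]{HJN} that expanders close to the slice $c=0$ are AC. Other work on noncompact solitons and flows treats the rigidity of AC shrinker ends \cite{HKP}, general structure theory \cite{LMZ} and short-time existence from AC data \cite{Khan}. To our knowledge the conjectures below have remained open.

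\subsection{Complete expanders and their asymptotic cones}

Our first result determines the forward evolution of every smoothly-closing expander.

\begin{mtheorem}\label{A}
There is an increasing homeomorphism $K:(0,\infty)\to(3/\sqrt2,\infty)$, satisfying
\[
\tfrac92+2q\le K(q)^2<36+24q,
\]
such that the following hold for all $\lambda>0$, $b>0$ and $c\ge0$.
\begin{enumerate}
\item If $c<bK(\lambda b^2)$, then $\cS_\lambda(b,c)$ is complete and AC with rate $-2$.
\item If $c=bK(\lambda b^2)$, then it is complete with quadratic-exponential volume growth. More precisely, as $t\to\infty$,
\[
\frac{f_1}{f_2}\to1,\qquad tf_3\to\frac3\lambda,\qquad \frac{\log(f_1f_2f_3)}{t^2}\to\frac\lambda6 .
\]
\item If $c>bK(\lambda b^2)$, then it is incomplete: $f_3\to0$ in finite time, while $f_1/f_2$ and $f_1f_2f_3$ have finite positive limits.
\end{enumerate}
Up to discrete symmetries, every complete $\SU$-invariant expander occurs in \textup{(i)} or \textup{(ii)}.
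\end{mtheorem}

Thus a ray $c=\gamma b$ consists of AC expanders if $0\le\gamma\le3/\sqrt2$. Otherwise it meets the curve in (ii) exactly once. This is the transition conjectured in \cite[\S1.6, \S9.2]{HJN}.

Fix $\lambda>0$ and put $\Omega=\{(b,c):|c|<bK(\lambda b^2)\}$. For $(b,c)\in\Omega$ let $\cL(b,c)$ be the asymptotic cone of $\cS_\lambda(b,c)$.

\begin{mtheorem}\label{B}
$\cL$ is a homeomorphism from $\Omega$ onto the set $\cC$ of closed invariant cones with $c_1<\max(c_2,c_3)$.
\end{mtheorem}

The image of $\cL$ was conjectured in \cite[\S9.3]{HJN}. Restricting Theorems \ref{A} and \ref{B} to $c=0$ recovers the classification of $\Sp$-invariant expanders, which our proofs do not use.

\subsection{Matching expanders with shrinkers}

By \cite[Theorem D]{HN}, when $\lambda b^2=-\frac94$ the shrinker $\cS_\lambda(b,0)$ is complete and is given by
\begin{equation}\label{explicit}
f_1=t,\qquad f_2^2=f_3^2=b^2+\tfrac14t^2 .
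\end{equation}
Its asymptotic cone is $(1,\frac12,\frac12)$. Applying Theorem \ref{B} to each of the three families $\cS^k_\lambda$ gives the following.

\begin{mcor}\label{C}
Fix $\lambda>0$ and a closed invariant cone $(c_1,c_2,c_3)$. The family $\cS^k_\lambda$ contains exactly one expander asymptotic to this cone if $c_k<\max_ic_i$, and none otherwise.

In particular, exactly two of these expanders are asymptotic to the cone of the shrinker \eqref{explicit} on $\Lambda^2_-\CP^2$. One lies in $\cS^2_\lambda$ and the other in $\cS^3_\lambda$, and neither is $\SU\times\mathbb Z_2$-invariant.
\end{mcor}

This proves the matching conjecture of \cite[\S1.3]{HJN}. In the terminology used there, the shrinker is part of two flow-through solutions of Laplacian flow. Each of them contracts one $\CP^2$ and then expands a topologically different one, as in the transition described by Atiyah and Witten \cite[\S2.3]{AW}.

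\subsection{Complete Sp(2)-invariant shrinkers}

Our last result was conjectured for AC shrinkers in \cite[\S7.1]{HJN}.

\begin{mtheorem}\label{D}
For $\lambda<0$, the soliton $\cS_\lambda(b,0)$ is complete if and only if $\lambda b^2=-\frac94$. Hence, up to scale and discrete symmetries, \eqref{explicit} is the only complete $\Sp$-invariant shrinker with principal orbit $\CP^3$.
\end{mtheorem}

\subsection{Structure of the paper}

Section \ref{s:eq} gives two reformulations of the soliton ODEs.

\smallskip\noindent\emph{End behaviour.}
In Section \ref{s:tri} we show that an expander with $c\ge0$ is complete exactly when a scale-invariant function $k_3$ stays above $-6$. This threshold replaces the sign of the function $M$ of \cite[\S4.1]{HJN}, to which it reduces when $f_1=f_2$. We also take from \cite{HJN} the idea of detecting AC ends by the sign of the adjusted torsion.

\smallskip\noindent\emph{Comparison.}
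In Section \ref{s:comp} we compare expanders at equal orbital volume, as was done for $c=0$ in \cite[\S6.2]{HJN}. There are now two coupled shape variables, and the equations do not give the coupling a sign in general. The key point is that completeness forces a sign. The difference of two complete expanders then solves a tridiagonal cooperative system. Combined with explicit barriers, this proves Theorem \ref{A}.

\smallskip\noindent\emph{Asymptotic cones.}
Section \ref{s:cones} proves Theorem \ref{B}. Injectivity uses a special case of Smillie's count of sign changes in tridiagonal systems \cite{Sm}, which we prove directly. Surjectivity comes from properness of $\cL$, as in the degree theory for Ricci expanders \cite{BC}.

\smallskip\noindent\emph{Shrinkers.}
Section \ref{s:shrink} proves Theorem \ref{D} using an identity of Pohozaev type, a barrier, and the classification of shrinker ends in \cite{HJN}.

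\subsection{Further questions}

We do not address the conjecture of \cite{HJN} that there are only finitely many complete $\SU$-invariant AC shrinkers when $c\ne0$ is allowed. Nor do we know whether every complete expander asymptotic to an invariant cone is itself invariant.

\section{The soliton equations}\label{s:eq}

We first recall the ODE system from \cite{HN} and then introduce the variables used in the proofs.

\subsection{Solitons extending smoothly over the singular orbit}

Put $a_i=f_i^2$, $\bar a=a_1+a_2+a_3$ and $V=f_1f_2f_3$. The torsion of a closed invariant $\varphi$ is $\sum\tau_i\omega_i$, where $\tau_i=a_i'+a_i(2a_i-\bar a)/V$. Let $T_i=\tau_i-ua_i$ be the adjusted torsion and let $U_i=T_i/a_i$. The soliton equations \cite[\S5]{HN} read
\begin{equation}\label{ode}
V'=\tfrac12\bar a,\qquad T_i'=\lambda a_i,\qquad \sum T_i=2\lambda V,\qquad (\log a_i)'=U_i+u+\frac{\bar a-2a_i}{V}.
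\end{equation}
Summing the last equation gives $u=-\frac13\sum U_i$. With $P=a_2a_3$, $\psi=\log(f_2/f_3)$ and $W=U_2+U_3-2U_1$, it follows that
\begin{equation}\label{fP}
f_1'=\cosh\psi-\frac{f_1W}6-\frac{f_1^2}{2\sqrt P},\qquad P'=2V+\frac{PW}3,\qquad \psi'=\frac{U_2-U_3}2-\frac{2\sinh\psi}{f_1}.
\end{equation}

\begin{theorem}[{\cite[Theorems B and G, \S6]{HN}}]\label{HNthm}
For $\lambda,c\in\R$ and $b>0$ there is a unique smoothly-closing soliton $\cS_\lambda(b,c)$ with
\[
f_1(0)=T_1(0)=0,\qquad f_2(0)=f_3(0)=b,\qquad T_2(0)=-T_3(0)=c .
\]
It is real analytic. Up to discrete symmetries, every complete $\SU$-invariant soliton is of this form. The steady soliton $\cS_0(b,c)$ is complete if and only if $c^2\le\frac92b^2$.
\end{theorem}

We need continuous dependence on $(\lambda,b,c)$. In the variables $z=(f_1/t,\ T_1/t^3,\ \psi/t,\ P,T_2,T_3,\lambda)$, the equations take the form $tz'=F(t,z)$ with $F$ analytic. The initial value $(1,\frac\lambda3,\frac c{3b^2},b^4,c,-c,\lambda)$ is a zero of $F(0,\cdot)$, at which the linearisation has eigenvalues $-1,-3,-3,0,0,0,0$. None of these is a positive integer, so the solution depends continuously on its initial value \cite[Theorem 4.7]{FH}. We also read off the expansions
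\begin{equation}\label{series}
\begin{aligned}
f_1&=t+O(t^3),& a_2,a_3&=b^2\pm\tfrac13ct+O(t^2),\\
T_1&=\tfrac13\lambda t^3+O(t^4),\qquad& T_2,T_3&=\pm c+\lambda b^2t+O(t^2).
\end{aligned}
\end{equation}
We always extend $\cS_\lambda(b,c)$ to its maximal interval $(0,t_*)$. It is complete when $t_*=\infty$.

\subsection{Scale-invariant variables}

From now on $\{i,j\}=\{1,3\}$. Define $\sigma$ by $d\sigma=\frac{a_2}{2V}dt$, and write a dot for $d/d\sigma$. Set
\begin{gather*}
r_i=\frac{a_i}{a_2},\qquad R=1+r_1+r_3,\qquad k_l=\frac{2VU_l}{a_2}\quad(l=1,2,3),\qquad m_i=k_2-k_i,\\
G_i=4(1-r_i)-m_i,\qquad B=\tfrac13(2G_1+2G_3-R),\qquad \Lambda=\frac{4\lambda V^2}{a_2^2}=k_2+r_1k_1+r_3k_3 .
\end{gather*}
By \eqref{ode} we have $\dot V=RV$ and $\dot r_i=r_iG_i$. Since $a_2^3r_1r_3=V^2$, we also have $3\dot a_2/a_2=2R-G_1-G_3$. Differentiating $k_l=2T_lV/(a_la_2)$ now gives
\begin{gather}
\dot k_2=\Lambda+Bk_2,\qquad \dot k_i=\Lambda+(B-G_i)k_i,\label{kdot}\\
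\dot m_i=Bm_i+k_iG_i,\qquad \dot G_i=-(4r_i+k_i)G_i-Bm_i.\label{Gdot}
\end{gather}
The following identities are immediate from the definitions:
\begin{gather}
B-G_j=\tfrac13(2k_i-k_2-k_j)+1-3r_i+r_j,\label{BG}\\
k_2=2T_2(r_1r_3)^{2/3}V^{-1/3},\qquad k_3=\frac{2T_3V}{P}=\frac{2\sqrt{r_1}\,T_3}{f_3}.\label{kT}
\end{gather}
As $t\to0$ we have $\sigma\to-\infty$, $(r_1,r_3)\to(0,1)$, $k_l\to0$, $(G_1,G_3)\to(4,0)$ and $B\to2$. Finally, put $Y=k_2+k_3-2k_1+6r_1$. Then \eqref{fP} and \eqref{series} give
\begin{equation}\label{Y}
f_1'=\cosh\psi-\tfrac1{12}e^{\psi}Y,\qquad Y=\frac{4t^2}{3b^4}\left(\tfrac92b^2+2\lambda b^4-c^2\right)+O(t^3).
\end{equation}

\subsection{Parametrising by volume}

Let $x_l=a_l/\bar a$ and $\Pi=x_1x_2x_3=V^2/\bar a^3$. From \eqref{ode},
\[
V\frac{dx_i}{dV}=\frac{2V}{\bar a^2}(T_i-2\lambda Vx_i)-4x_i\Big(x_i-\sum x_l^2\Big).
\]
Substituting $\sum x_l^2=x_i^2+(1-x_i)^2-2\Pi/x_i$, we obtain a closed system for $(T_1,T_3,x_1,x_3)$:
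\begin{equation}\label{Vsys}
\frac{dT_i}{dV}=2\lambda x_i,\qquad V\frac{dx_i}{dV}=A_i\Pi^{2/3}-8\Pi+4x_i(1-x_i)(1-2x_i),
\end{equation}
where $A_i=2V^{-1/3}(T_i-2\lambda Vx_i)$. Since $2VT_l/\bar a^2=x_2x_lk_l$, we have $A_i\Pi^{2/3}=x_2x_i\sum_lx_l(k_i-k_l)$. Equivalently,
\begin{equation}\label{Ak}
A_i\Pi^{-1/3}=k_i-k_j-m_i/r_j .
\end{equation}
The original variables are recovered from
\begin{equation}\label{recover}
f_l=V^{1/3}x_l^{1/2}\Pi^{-1/6},\qquad (V^{1/3})'=\tfrac16\Pi^{-1/3}\ge\tfrac12 .
\end{equation}
The form of \eqref{Vsys} gives a \emph{continuation criterion}: a solution extends past any finite value of $V$ near which $\log r_1$ and $\log r_3$ are bounded.

We call a linear system $z'=Mz+h$ \emph{cooperative} if $h$ and the off-diagonal entries of $M$ are nonnegative. Such a system preserves the condition $z\ge0$ forwards in time. Under that condition, a component that is positive stays positive.

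\section{End behaviours of smoothly-closing expanders}\label{s:tri}

In this section we consider one expander $\cS_\lambda(b,c)$ with $c\ge0$ and show that it has one of the three behaviours in Theorem \ref{A}. Note that $T_1$, $T_2$, $T_2+T_3$, $k_1$ and $k_2$ are positive for $t>0$, and that $T_2\le c+2\lambda V$. If $c=0$, then $r_3\equiv1$, $m_3\equiv G_3\equiv0$ and $T_3>0$.

\subsection{Preserved inequalities}

\begin{lemma}\label{order}
For all $t>0$ we have $r_1<1$ and $m_1>0$. If $c>0$, then also $r_3<1$ and $m_3>0$.
\end{lemma}

\begin{proof}
The inequalities hold for small $t$ by \eqref{series}. They persist because $(1-r_i,m_i)$ solves the cooperative system
\[
\tfrac{d}{d\sigma}(1-r_i)=-4r_i(1-r_i)+r_im_i,\qquad \dot m_i=4k_2(1-r_i)+(B-G_i-k_2)m_i.\qedhere
\]
\end{proof}

Put $y_i=T_i/T_2=r_ik_i/k_2$. Then
\begin{equation}\label{ydot}
\frac{dy_i}{d\log T_2}=r_i-y_i=\frac{r_im_i}{k_2}\ge0,\qquad \frac{\dot T_2}{T_2}=1+y_1+y_3\le R\le3 .
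\end{equation}
So $y_i$ is nondecreasing and $y_i\le r_i\le1$. In particular $T_2\ge\frac23\lambda V$.

The next lemma shows that $r_3$ turns at most once.

\begin{lemma}\label{turn}
If $c>0$, there is $t_1\in(0,t_*]$ such that $G_3<0<G_1$ on $(0,t_1)$ and $G_3>0$ on $(t_1,t_*)$.
\end{lemma}

\begin{proof}
By \eqref{series}, $G_3<0<G_1$ for small $t$. Let $t_1$ be the first zero of $G_3$, or $t_*$ if there is none. At a first zero of $G_1$ in $(0,t_1)$ we would have $B<0$, and hence $\dot G_1=-Bm_1>0$. This is impossible, so $G_1>0$ on $(0,t_1)$.

Suppose that $t_1<t_*$ and put $J=R-2G_1$, so that $3B=2G_3-J$. From \eqref{Gdot} and $\dot R=r_1G_1+r_3G_3$,
\begin{align*}
\dot G_3&=-(4r_3+k_3+\tfrac23m_3)G_3+\tfrac13m_3J,\\
\dot J&=(r_3+\tfrac43m_1)G_3-(\tfrac92r_1+k_1+\tfrac23m_1)J+(\tfrac92r_1+k_1)R .
\end{align*}
At $t_1$ we have $G_3=0$ and $\dot G_3\ge0$, so $J\ge0$. The system is cooperative and its last term is positive. Hence $J>0$ for $t>t_1$, and then $G_3>0$ as well.
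\end{proof}

\subsection{A criterion for completeness}

\begin{prop}\label{incomplete}
If $k_3\le-6$ at some time, then $k_3<-6$ at all later times, and the expander behaves as in Theorem \ref{A}\textup{(iii)}.
\end{prop}

\begin{proof}
Let $\nu=-k_3$. Wherever $\nu\ge6$ we have $m_3>6$. Thus $G_3<0$ there, and $G_1>0$ by Lemma \ref{turn}. By \eqref{BG},
\[
B-G_3>B-G_3-\tfrac12G_1=\tfrac16(k_1+k_2)+\tfrac13\nu-1-r_1+r_3 .
\]
Also $\Lambda<k_1+k_2$. So \eqref{kdot} gives
\[
\dot\nu=-\Lambda+(B-G_3)\nu>\tfrac16(k_1+k_2)(\nu-6)+\tfrac13\nu(\nu-6)\ge\tfrac13\nu(\nu-6).
\]
Therefore $\nu>6$ from then on, and $\sigma$ is bounded above on the lifetime. Hence $V$ is bounded, and $t_*<\infty$ by \eqref{recover}. Since $r_1<1$ increases and $r_3$ decreases, the continuation criterion forces $r_3\to0$. Thus $f_3^3=Vr_3/\sqrt{r_1}\to0$.
\end{proof}

In the opposite case we obtain universal bounds. They are the source of the comparison principle in Section \ref{s:comp}.

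\begin{prop}\label{bounds}
If $k_3>-6$ for all $t$, then $|k_1-k_3|<12$ and $m_i<16$ for all $t$, and $V\to\infty$ as $t\to t_*$.
\end{prop}

\begin{proof}
Let $d=k_i-k_j$, which tends to $0$ as $t\to0$. By \eqref{kdot},
\[
\dot d=(B-G_j)d-(d-4r_i+4r_j)k_i .
\]
Suppose that $d=12$ at some time. Then $k_i>6$, because $k_j>-6$ for both choices of $j$. Since $k_2\ge k_i$, \eqref{BG} gives $B-G_j\le5-3r_i+r_j$. Hence
\[
\dot d<12(5-3r_i+r_j)-6(12-4r_i+4r_j)=-12R<0 .
\]
So $d$ never reaches $12$.

At each time one of $G_1,G_3$ is nonnegative, by Lemma \ref{turn} or because $c=0$. So one of $m_1,m_3$ is less than $4$, and both are less than $16$. It follows that $d\log r_i/d\log V>-16$, and the continuation criterion gives $V\to\infty$.
\end{proof}

\begin{prop}\label{AC}
If $T_3$ is ever positive, then the expander is complete and AC with rate $-2$. Both $r_i$ and $y_i$ tend to $\ell_i:=c_i^2/c_2^2$. If $y_1,y_3\ge\epsilon>0$ at $V=V_0$, then
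\begin{equation}\label{tail}
0\le\ell_i-y_i\le18\,\lambda^{-1}\epsilon^{-4/3}V^{-2/3}\qquad\text{for }V\ge V_0 .
\end{equation}
\end{prop}

\begin{proof}
Since $k_3$ is eventually positive, Proposition \ref{incomplete} shows that $k_3>-6$ throughout. So Proposition \ref{bounds} applies. For $V\ge V_0$ we have $r_i\ge y_i\ge\epsilon$, and hence $k_2\ge\frac43\lambda\epsilon^{4/3}V^{2/3}$ by \eqref{kT}. Now \eqref{ydot} gives
\[
0\le V\frac{dy_i}{dV}\le r_i-y_i\le12\,\lambda^{-1}\epsilon^{-4/3}V^{-2/3}.
\]
So $y_i$ has a limit $\ell_i$ satisfying \eqref{tail}, and $r_i=\ell_i+O(V^{-2/3})$. By \eqref{recover}, $(V^{1/3})'$ is a positive constant plus $O(V^{-2/3})$. Hence $t_*=\infty$, and $V^{1/3}$ is an affine function of $t$ up to $O(t^{-1})$. The formula for $f_l$ in \eqref{recover} completes the proof.
\end{proof}

\begin{prop}\label{wall}
If $-6<k_3<0$ for all $t$, then the expander behaves as in Theorem \ref{A}\textup{(ii)}. Moreover $r_1$ and $x_1$ are increasing, $r_3$ and $x_3$ are decreasing, and $T_3\to0$.
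\end{prop}

\begin{proof}
By Proposition \ref{bounds}, $V\to\infty$ and so $\sigma\to\infty$. Since $T_3<0$, \eqref{Vsys} gives $\int_0^\infty x_3\,dV<\infty$. Thus $r_3$ is not eventually increasing, and $t_1=t_*$ in Lemma \ref{turn}. As $x_i=r_i/R$, the monotonicity claims follow.

Because $x_3$ is decreasing and integrable, $Vr_3\to0$. By \eqref{kT} we get $k_2\to0$, so $k_1$, $m_1$ and $\Lambda$ tend to $0$. The equation $\dot r_1=r_1(4(1-r_1)-m_1)$ then forces $r_1\to1$. By \eqref{kdot} and \eqref{BG}, the function $\nu=-k_3\in(0,6)$ satisfies
\[
\dot\nu=\tfrac13\nu(\nu-6)+o(1).
\]
The inequality $G_3<0$ gives $\liminf\nu\ge4$. If $\nu\le6-\epsilon$ at a sufficiently late time, then $\nu$ would decrease to $3$, which is impossible. Hence $\nu\to6$.

By \eqref{kT}, $-T_3/f_3\to3$. Also $f_3^3=Vr_3/\sqrt{r_1}\to0$, so $T_3\to0$. Thus $-1/T_3\to\infty$, while $(-1/T_3)'=\lambda f_3^2/T_3^2\to\lambda/9$. It follows that $t_*=\infty$ and $tf_3\to3/\lambda$. Finally, $(\log V)'=R/(2f_3\sqrt{r_1})\sim\lambda t/3$.
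\end{proof}

Since $T_3$ is strictly increasing, Propositions \ref{incomplete}, \ref{AC} and \ref{wall} cover all cases.

\begin{corollary}\label{open}
An expander with $c\ge0$ is incomplete if and only if $k_3<-6$ somewhere. It is AC if and only if $T_3>0$ somewhere. Both conditions are open in $(\lambda,b,c)$, and the second holds when $c=0$.
\end{corollary}

\section{The transition between complete and incomplete expanders}\label{s:comp}

We now show that the second behaviour in Theorem \ref{A} occurs along a single curve, and we locate that curve.

\subsection{A comparison principle}

We regard two expanders $\cS_\lambda(b,c)$ and $\cS_{\tilde\lambda}(\tilde b,\tilde c)$ as functions of $V$. For any quantity $Q$ we write $\delta Q=\tilde Q-Q$.

\begin{lemma}\label{diff}
If both expanders are complete and $c,\tilde c\ge0$, then
\begin{equation}\label{deltax}
V\frac{d}{dV}\delta x_i=\rho\,\delta A_i+\beta_i\,\delta x_i-\gamma_i\,\delta x_j
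\end{equation}
for continuous functions $\rho>0$, $\beta_i$ and $\gamma_i\ge0$ of $V$. We have $\gamma_i>0$ unless $c=\tilde c=0$. If both expanders are AC, then as $V\to\infty$ the functions $\beta_i,\gamma_i$ are bounded and $\rho$ has a positive limit.
\end{lemma}

\begin{proof}
By \eqref{Ak} and Proposition \ref{bounds}, both $(A_i,\Pi)$ and $(\tilde A_i,\tilde\Pi)$ lie in the convex set $\{(A,\pi):\pi>0,\ A<12\pi^{1/3}\}$. Let $\rho$ and $e_i$ be the averages of $\pi^{2/3}$ and $8-\frac23A\pi^{-1/3}$ over the segment joining them. Both averages are positive, and
\[
\delta(A_i\Pi^{2/3}-8\Pi)=\rho\,\delta A_i-e_i\,\delta\Pi .
\]
Since $\Pi=x_1x_3(1-x_1-x_3)$, we have $\delta\Pi=\pi_1\delta x_1+\pi_3\delta x_3$, where $\pi_j$ is the average of $x_i(x_2-x_j)$ over the segment from $x$ to $\tilde x$. By Lemma \ref{order}, $\pi_j\ge0$, with strict inequality unless $c=\tilde c=0$.

Now \eqref{Vsys} gives \eqref{deltax} with $\gamma_i=e_i\pi_j$, where $\beta_i+e_i\pi_i$ is a difference quotient of $4x(1-x)(1-2x)$. The last claim holds because \eqref{Ak} is bounded on an AC end.
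\end{proof}

\begin{prop}\label{compare}
Let $\cS_\lambda(b,c)$ be a complete expander with $c\ge0$. Suppose that
\[
\tilde\lambda\ge\lambda,\qquad\tilde b\ge b,\qquad0\le\tilde c\le c,\qquad(\tilde\lambda,\tilde b,\tilde c)\ne(\lambda,b,c).
\]
If $\tilde\lambda>\lambda$, suppose also that $\cS_\lambda(b,c)$ is not AC. Then $\cS_{\tilde\lambda}(\tilde b,\tilde c)$ is AC, and $\delta T_3$ is positive and nondecreasing for $V>0$.
\end{prop}

\begin{proof}
First assume that $\tilde b>b$ and that the second expander is complete. By \eqref{series},
\begin{equation}\label{xseries}
x_1=\frac{V^2}{2b^6}+O(V^3),\qquad x_3=\frac12-\frac{cV}{6b^4}+O(V^2),
\end{equation}
and $x_3=\frac12(1-x_1)$ when $c=0$. So $\delta x_1<0<\delta x_3$ for small $V$. Suppose that this first fails at $V_1$.

Put $p_i=2\int_0^Vx_i\,dV$, so that $T_1=\lambda p_1$ and $T_3=\lambda p_3-c$. Then
\begin{align*}
\tfrac12V^{1/3}\delta A_1&=\tilde\lambda(\delta p_1-2V\delta x_1)+\delta\lambda\,(p_1-2Vx_1),\\
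\tfrac12V^{1/3}\delta A_3&=\tilde\lambda(\delta p_3-2V\delta x_3)+\delta\lambda\,(p_3-2Vx_3)-\delta c .
\end{align*}
At $V_1$ we have $\delta p_1<0<\delta p_3$. If $\delta\lambda>0$, the monotonicity in Proposition \ref{wall} gives $p_1-2Vx_1<0<p_3-2Vx_3$.

If $\delta x_1(V_1)=0$, then $\delta A_1<0$ and $\delta x_3\ge0$ there. So \eqref{deltax} shows that $\delta x_1$ has negative derivative at $V_1$, a contradiction. If $\delta x_3(V_1)=0$, then in the same way $\delta x_3$ has positive derivative at $V_1$, again a contradiction.

Thus $\delta x_3>0$ for all $V$, and $\delta T_3$ increases from its initial value $-\delta c\ge0$. Now $T_3$ either becomes positive or tends to $0$. Hence $\tilde T_3$ becomes positive and the second expander is AC.

Next we remove the completeness assumption. The set of $\hat c\in[0,c]$ for which $\cS_{\tilde\lambda}(\tilde b,\hat c)$ is complete is closed and contains $0$, by Corollary \ref{open}. We have just shown that it consists of AC expanders, so it is also open. It is therefore all of $[0,c]$.

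Finally, if $\tilde b=b$, we take a limit from $\tilde b>b$. The limit is complete and satisfies $\delta x_3\ge0$. So $\delta T_3$ is nondecreasing and $\delta T_3\ge-\delta c+\delta\lambda\,p_3>0$. As before, the second expander is AC.
\end{proof}

\subsection{Bounds on the threshold}

\begin{lemma}\label{upper}
On any expander with $c\ge0$ we have $P\ge b^4-\frac23(cV+\lambda V^2)$. If the expander is complete, then $c^2<36b^2+24\lambda b^4$.
\end{lemma}

\begin{proof}
By \eqref{fP}, $P'=2V+\frac13(T_2a_3+T_3a_2-2U_1P)$. Lemma \ref{order} gives $0<U_1P<T_2a_3$. Since $T_3>-T_2$,
\[
P'\ge-\tfrac13T_2(a_2+a_3)\ge-\tfrac23(c+2\lambda V)V',
\]
which integrates to the first claim.

For $V\le c/\lambda$ we have $-T_3\ge c-\lambda V\ge0$, because $x_3\le\frac12$. In this range
\[
P'\le2V+\tfrac13(T_2+T_3)a_3\le2V+\tfrac23\lambda Va_3 .
\]
As $V'\ge\sqrt P\ge a_3$, we get $dP/dV\le(2b^{-2}+\frac23\lambda)V$ wherever $P\ge b^4$. Hence $P\le b^4+(b^{-2}+\frac13\lambda)V^2$. On a complete expander $k_3>-6$, which means $-T_3V<3P$. So
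\[
cV<3b^4+(3b^{-2}+2\lambda)V^2 .
\]
This inequality also holds trivially for $V>c/\lambda$. The discriminant of the quadratic is therefore negative, which is the second claim.
\end{proof}

For the opposite bound we use two functions, $Y$ and $D$, that vanish identically on the explicit steady soliton with $c^2=\frac92b^2$ of \cite[Theorem G]{HN}. The use of that solution to separate complete from incomplete solitons goes back to \cite{HN}.

\begin{lemma}\label{lower}
An expander with $c^2<\frac92b^2+2\lambda b^4$ is complete.
\end{lemma}

\begin{proof}
We may assume that $c>0$. Let $t_1$ be as in Lemma \ref{turn}, and put
\[
D=6(1-r_3)-m_3,\qquad Z=3k_1(1+r_3)-\Lambda=\Lambda\left(\frac{3T_1\cosh\psi}{\lambda f_1^3}-1\right).
\]
By \eqref{Gdot}, $\dot D=-(6r_3+k_3)G_3-Bm_3$. Substituting $G_3=D-2(1-r_3)$ and $m_3=6(1-r_3)-D$ gives
\begin{equation}\label{Ddot}
\dot D=(B-k_3-5-r_3)D+(1-r_3)(3Y+2k_1).
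\end{equation}
By \eqref{kdot}, $\dot Y=B(Y-6r_1)-k_3G_3+(2k_1+6r_1)G_1$. At a zero of $Y$ we have
\[
G_1=\tfrac12G_3+2-r_1+2r_3,\qquad B=G_3+1-r_1+r_3,\qquad k_1-k_3-3r_1=\tfrac12m_3 .
\]
At such a point, therefore,
\begin{equation}\label{Ydot}
\dot Y=\tfrac12m_3G_3+6r_1(1+r_3)+k_1(4-2r_1+4r_3)=\tfrac12m_3D+2Z .
\end{equation}

By \eqref{Y}, $Y>0$ for small $t$. Suppose that $Y>0$ on $(0,t_0)$, where $t_0<t_1$. As $\sigma\to-\infty$, the function $D$ is bounded and its coefficient in \eqref{Ddot} tends to $-4$. Variation of constants from $\sigma=-\infty$ thus gives $D>0$ on $(0,t_0]$. On $(0,t_0)$ we also have $f_1'<\cosh\psi$ by \eqref{Y}, and $\psi$ is positive and increasing. Hence at $t_0$
\[
\tfrac13\lambda f_1^3=\int_0^{t_0}\lambda a_1f_1'\,dt<T_1\cosh\psi,
\]
that is, $Z(t_0)>0$. By \eqref{Ydot}, $t_0$ cannot be a first zero of $Y$.

So $Y$ and $D$ are positive on $(0,t_1)$, and there $-k_3<m_3<6$. For $t\ge t_1$ we have $G_3\ge0$, so $-k_3<m_3<4$. Corollary \ref{open} gives completeness.
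\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By scaling it suffices to consider $\cS_q(1,c)$. By Corollary \ref{open}, Proposition \ref{compare} and Lemma \ref{upper}, the values $c\ge0$ giving AC expanders form a bounded interval $[0,K(q))$. The expander with $c=K(q)$ is complete, since completeness is a closed condition, and it is not AC. No larger $c$ gives a complete expander, since Proposition \ref{compare} would then make $\cS_q(1,K(q))$ AC. With Section \ref{s:tri} this proves (i)--(iii). The last sentence of the theorem follows from Theorem \ref{HNthm}.

The two openness statements in Corollary \ref{open} show that $K$ is lower and upper semicontinuous. Proposition \ref{compare} with $\tilde\lambda>\lambda$ shows that $K$ is strictly increasing. The bounds on $K$ are Lemmas \ref{upper} and \ref{lower}, and they give $K\to\infty$ as $q\to\infty$.

It remains to identify $K_0=\lim_{q\to0}K(q)\ge3/\sqrt2$. The expanders $\cS_q(1,K(q))$ converge to $\cS_0(1,K_0)$ on compact subsets of its lifetime. On this steady soliton, therefore, $r_1$ is nondecreasing, $r_i\le1$, $G_3\ge-16$ and $k_3=-2K_0a_1/V\ge-6$. So $d\sigma/dt=a_1/(2r_1V)$ is bounded once $t$ is bounded away from $0$. It follows that $\log V$ and $\log r_i$ cannot diverge at a finite positive time. Thus $\cS_0(1,K_0)$ is complete, and $K_0\le3/\sqrt2$ by Theorem \ref{HNthm}.
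\end{proof}

\section{Asymptotic cones of complete expanders}\label{s:cones}

In this section we fix $\lambda>0$ and prove Theorem \ref{B}. We use $(\ell_1,\ell_3)\in\R^2_{>0}$ as coordinates on the space of closed cones. Then $\cC=\{\ell_1<\max(1,\ell_3)\}$, which is open and connected.

The map $\cL$ is continuous. Indeed, on $\Omega\cap\{c\ge0\}$ the value of $y_i$ at a fixed $V$ is continuous in $(b,c)$, and \eqref{tail} shows that it converges to $\ell_i$ locally uniformly. The case $c\le0$ follows by symmetry.

\subsection{Expanders are determined by their asymptotic cones}

We begin with a lemma on linear systems with strong damping.

\begin{lemma}\label{linear}
Let $(\eta,\zeta)$ be a nonzero $\R^n\times\R^n$-valued solution, for large $s$, of
\[
\eta_s=\zeta-\eta,\qquad\zeta_s=-\Gamma(\zeta-\eta)+M\zeta .
\]
Here $M$ is a bounded continuous matrix function, and $\Gamma$ is a continuous scalar function with $\Gamma\ge\Gamma_0e^{2s/3}$ for some $\Gamma_0>0$. If $\eta\to0$ as $s\to\infty$, then $e^s\eta\to0$, and $\langle\eta,\zeta\rangle<0$ for all large $s$.
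\end{lemma}

\begin{proof}
Let $z=\zeta-\eta=\eta_s$. Then $|z|_s\le-\Gamma|z|+C(|z|+|\eta|)$ almost everywhere, for some constant $C$. Wherever $\chi=|z|/|\eta|$ is at most $1$, it therefore satisfies
\[
\chi_s\le2C+1-\Gamma_0e^{2s/3}\chi .
\]
If $\chi\le1$ at a sufficiently large $s$, then this persists, and $\chi\le\Gamma_0^{-1}e^{-2s/3}(2C+1-\chi_s)$. Integration by parts shows that $\chi$ is integrable. Then $\log|\eta|$ has a finite limit, contrary to hypothesis.

So $|\eta|<|z|$ for large $s$, and $|z|_s\le(2C-\Gamma)|z|$. Thus $z$ and $\eta$ decay faster than any exponential.

For large $s$, the function $\Theta=\langle\eta,\zeta\rangle$ satisfies
\[
\Theta_s+(1+\Gamma)\Theta=|\zeta|^2+\Gamma|\eta|^2+\langle\eta,M\zeta\rangle>0 .
\]
If $\Theta\ge0$ at such an $s$, then $\Theta>0$ afterwards. Since $(|e^s\eta|^2)_s=2e^{2s}\Theta$, this contradicts $e^s\eta\to0$.
\end{proof}

\begin{corollary}\label{into}
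$\cL(\Omega)\subseteq\cC$, and $1-\ell_3$ has the same sign as $c$.
\end{corollary}

\begin{proof}
By symmetry assume that $c\ge0$, so that $\ell_i\le1$. Let $i=1$, or let $i=3$ and $c>0$. We must exclude $\ell_i=1$.

Put $s=\log T_2$, $\eta=1-y_i$ and $\zeta=1-r_i$. By \eqref{ydot},
\[
\eta_s=\zeta-\eta,\qquad(1+y_1+y_3)\,\zeta_s=-k_2(\zeta-\eta)-4r_i\zeta .
\]
Eventually $1\le1+y_1+y_3\le3$, and $k_2$ is comparable to $T_2^{2/3}$ by \eqref{kT}. If $\ell_i=1$, then Lemma \ref{linear} gives $T_2-T_i=e^s\eta\to0$. But $T_2-T_i$ is positive and increasing by Lemma \ref{order}.
\end{proof}

\begin{theorem}\label{injective}
$\cL$ is injective.
\end{theorem}

\begin{proof}
Suppose that distinct points $(b,c)$ and $(\tilde b,\tilde c)$ of $\Omega$ give the same cone. By Corollary \ref{into} we may assume that $c,\tilde c\ge0$. Write $\delta T=(\delta T_1,\delta T_3)$ and $\delta x=(\delta x_1,\delta x_3)$.

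Put $s=\log V$, $\eta=\delta T/(2\lambda V)$ and $\zeta=\delta x$. Then $\zeta\to0$, and hence $\eta\to0$. Since $\delta A_i=-4\lambda V^{2/3}(\zeta_i-\eta_i)$, Lemmas \ref{diff} and \ref{linear} show that
\begin{equation}\label{decay}
\delta T\to0\ \text{ as }V\to\infty,\qquad\langle\delta T,\delta x\rangle<0\ \text{ for large }V .
\end{equation}
If $\delta b\,\delta c\le0$, this contradicts Proposition \ref{compare}. After relabelling, we may therefore assume that $\tilde b<b$ and $\tilde c<c$. We rewrite \eqref{deltax} as
\begin{equation}\label{tri}
\frac{d}{dV}\delta T_i=2\lambda\,\delta x_i,\qquad V\frac d{dV}\delta x_i=\hat\rho\,\delta T_i+\hat\beta_i\,\delta x_i-\gamma_i\,\delta x_j,
\end{equation}
where $\hat\rho>0$ and $\gamma_i>0$. By \eqref{series} and \eqref{xseries}, for small $V$ we have
\begin{equation}\label{signs}
\delta T_1>0,\qquad\delta T_3>0,\qquad\max(\delta x_1,\delta x_3)>0 .
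\end{equation}
We claim that \eqref{signs} holds for all $V$. Suppose that it first fails at $V_1$.

Suppose first that $\delta T_1$ and $\delta T_3$ are both positive at $V_1$. Then $\max(\delta x_1,\delta x_3)=0$ there. By \eqref{tri}, each $\delta x_i$ that vanishes at $V_1$ has positive derivative. So both $\delta x_i$ are negative just before $V_1$, contradicting \eqref{signs}.

Otherwise $\delta T_j(V_1)=0$ for some $j$, and hence $\delta x_j(V_1)\le0$. If $\delta x_i(V_1)<0$, then $\delta x_j(V_1)=0$ by continuity, and \eqref{tri} shows that $\delta x_j$ has positive derivative there. This gives the same contradiction. So the vector
\[
(\delta T_i,\ \delta x_i,\ -\delta x_j,\ -\delta T_j)
\]
is nonnegative at $V_1$. By \eqref{tri} it solves a cooperative system, so it remains nonnegative. Then $\langle\delta T,\delta x\rangle\ge0$ for all $V\ge V_1$, contradicting \eqref{decay}. This proves the claim.

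Together, \eqref{decay} and \eqref{signs} give $\delta x_1\,\delta x_3<0$ for all large $V$. So one fixed $\delta x_i$ is eventually positive. The corresponding $\delta T_i$ is then positive and increasing, which contradicts $\delta T\to0$.
\end{proof}

\subsection{Properness of the asymptotic cone map}

The remaining estimate controls the cone when the singular orbit is small.

\begin{lemma}\label{small}
An AC expander with $c\ge0$ satisfies $1-\ell_1\le\frac32e^4\sqrt\lambda\,(c+8\lambda b^3)$.
\end{lemma}

\begin{proof}
Let $E=T_2-T_1$ and $H=V^{4/3}r_1^{-2/3}(1-r_1)$. Their limits at $V=0$ are $c$ and $b^4$, and $E$ is increasing. We compute
\[
\dot H=\tfrac13V^{4/3}r_1^{-2/3}\big((2+r_1)m_1-4(1-r_1)(1-r_3)\big).
\]
By \eqref{ydot} and \eqref{kT}, $m_1\le k_2(1-y_1)\le2Er_1^{2/3}V^{-1/3}$. Since $2+r_1\le2R$, we obtain $dH/dV\le\frac43E$. Hence $H\le b^4+\frac43VE$.

On the other hand,
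\[
\frac{dE}{dV}=\frac{2\lambda(1-r_1)}R\le2\lambda\min\big(1,HV^{-4/3}\big).
\]
So $E\le c+2\lambda b^3$ for $V\le b^3$, while for $V\ge b^3$
\[
\frac{dE}{dV}\le2\lambda b^4V^{-4/3}+\tfrac83\lambda V^{-1/3}E .
\]
Integrating gives $E\le(c+8\lambda b^3)\exp(4\lambda V^{2/3})$ for all $V$. Finally, $1-\ell_1\le1-y_1=E/T_2\le3E/(2\lambda V)$. Evaluating at $V=\lambda^{-3/2}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The map $\cL:\Omega\to\cC$ is continuous and injective. By invariance of domain it is a homeomorphism onto an open subset. As $\cC$ is connected, it suffices to show that the image is closed in $\cC$.

Take a sequence of parameters $(b,c)\in\Omega$ whose cones converge in $\cC$. By symmetry, after passing to a subsequence, we may assume that $c\ge0$. Then there is $\epsilon>0$ with $\ell_1,\ell_3\ge2\epsilon$ and $\ell_1\le1-\epsilon$ along the sequence.

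Apply \eqref{tail} at the value $V_0$ where $\min(y_1,y_3)=\epsilon$. It gives $\epsilon\le18\lambda^{-1}\epsilon^{-4/3}V_0^{-2/3}$. So there is a fixed $V_*$ at which every member of the sequence satisfies $y_1,y_3\ge\epsilon$.

At $V_*$ we have $c\le T_2\le2\lambda V_*$ and $P^3=V_*^4r_3/r_1^2\le V_*^4/\epsilon^2$. Thus $c$ is bounded, and the first part of Lemma \ref{upper} shows that $b$ is bounded. If $b\to0$ along a subsequence, then $c\to0$ by the second part of Lemma \ref{upper}. Lemma \ref{small} would then give $\ell_1\to1$, which we have excluded.

So a subsequence of the parameters converges to a limit with $b>0$. The limiting expander is complete and has $y_3\ge\epsilon$ at $V_*$, so it is AC. By continuity of $\cL$, its cone is the limit of the given cones.
\end{proof}

\section{Complete Sp(2)-invariant shrinkers}\label{s:shrink}

We now prove Theorem \ref{D}, treating separately the cases where $f_1/f_2$ is and is not monotone. Let $\lambda<0$ and $c=0$, so that $r_3=1$ and $m_3=G_3=0$. Write $r,m,G$ for $r_1,m_1,G_1$. Then
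\[
R=2+r,\qquad G=4(1-r)-m,\qquad B=\tfrac13(2G-R),\qquad\Lambda=4\lambda f_1^2=Rk_1+2m .
\]
Since $T_1<0$, we may define
\[
\kappa=-k_1=-\frac{2T_1}{f_1}>0,\qquad\xi=\frac{\Lambda}{6k_1}=\frac{\lambda f_1^3}{3T_1}>0,\qquad N=6\xi-R=-\frac{2m}\kappa .
\]
Equations \eqref{kdot} and \eqref{Gdot}, together with $\dot\Lambda=\frac23(G+R)\Lambda$, give
\begin{equation}\label{shr}
\begin{gathered}
\dot m=Bm-\kappa G,\qquad\dot G=(\kappa-4r)G-Bm,\qquad\dot\kappa=\kappa\big(6\xi-\tfrac13(G+R)\big),\\
\dot\xi=\xi(G-N),\qquad\dot N=(N+2)G-6\xi N .
\end{gathered}
\end{equation}
As $t\to0$ we have $r,\kappa\to0$, $\xi\to1$ and $G,N\to4$. The last equation in \eqref{shr} shows that $N>0$ for as long as $G>0$.

We use the following description of complete ends. The function $S$ of \cite{HJN} equals $\frac14f_2^2G$ in our notation, and $m=6r\tau_2/f_1$.

\begin{theorem}[{\cite[Theorem 8.1 and Proposition 5.1]{HJN}}]\label{ends}
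A forward-complete $\Sp$-invariant shrinker satisfies one of the following as $t\to\infty$.
\begin{itemize}
\item[(a)] $f_1/t$ and $f_2/t$ have positive limits, and $S$ has a finite limit.
\item[(b)] $f_1/f_2\to\infty$, $\tau_2/f_1\to-\frac34$ and $f_2^4/f_1^2\to-\frac9{8\lambda}$.
\end{itemize}
\end{theorem}

In case (a), $r$ and $\xi$ are bounded, $G,N\to0$ and $\kappa,\sigma\to\infty$. In case (b), $m/r\to-\frac92$ and $G/r\to\frac12$. Moreover $R\kappa-2m=6\xi\kappa=-4\lambda f_1^2\sim\frac92r^2$. So in case (b) we also have $\kappa/r\to\frac92$, $\xi/r\to\frac16$ and $N\to2$.

\subsection{Monotone warping}

The function $\Psi=G-\xi N$ vanishes on the explicit shrinker, where $\xi\equiv1$. It satisfies a linear equation whose source term is quadratic in $\xi-1$.

\begin{lemma}\label{poh}
Let $h=\kappa+\frac23G-\frac43\xi N-\frac53R$. Then
\[
\dot\Psi=h\Psi-\tfrac43N(N+3)(\xi-1)^2 .
\]
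\end{lemma}

\begin{proof}
We have $\kappa G=\kappa\Psi-2\xi m$ and $2\xi+B=\frac13(N+2G)$. So \eqref{shr} gives $\dot\Psi=\kappa\Psi+\Phi(G)$, where
\[
\Phi(z)=-4rz-\tfrac13(4-4r-z)(N+2z)-2\xi(N+1)z+\xi N(N+6\xi).
\]
Using $r=6\xi-2-N$, we find $\Phi(G)-\Phi(\xi N)=(h-\kappa)\Psi$ and
\[
\Phi(\xi N)=\tfrac43N(1-\xi)(r+\xi N-3\xi-1)=-\tfrac43N(N+3)(\xi-1)^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{mono}
If $\cS_\lambda(b,0)$ is complete and $G>0$ for all $t$, then $\lambda b^2=-\frac94$.
\end{prop}

\begin{proof}
Suppose that $\lambda b^2\ne-\frac94$. By \eqref{Y}, $f_1'-1$ has a strict sign for small $t>0$, and hence so does $\xi-1$. As $\sigma\to-\infty$ we have $\Psi\to0$ and $h\to-6$. Since $N>0$, Lemma \ref{poh} and variation of constants give $\Psi<0$ for all $t>0$.

In case (a) of Theorem \ref{ends} we have $h\to\infty$, so $\dot\Psi\le h\Psi$ forces $\Psi\to-\infty$. But $\Psi\to0$ in that case. In case (b) we have $\Psi/r\to\frac12-\frac13>0$, which is also a contradiction.
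\end{proof}

\subsection{Non-monotone warping}

\begin{prop}\label{nonmono}
If $G$ vanishes somewhere, then $\cS_\lambda(b,0)$ is incomplete.
\end{prop}

\begin{proof}
Let $t_1$ be the first zero of $G$. Then $N(t_1)\ge0$, so $m(t_1)\le0$. The pair $(m,G)$ solves a homogeneous linear system by \eqref{shr}, so $m$ and $G$ cannot vanish together. Hence $m<0$ and $\dot G=\frac13Rm<0$ at $t_1$.

Let $I=(t_1,t_2)$ be the maximal interval on which $G<0$. On $I$ put $g=-G$ and $\mu=m/g$. Then $\mu\to-\infty$ as $t\to t_1$. From $4(1-r)=g(\mu-1)$ and \eqref{shr} we obtain
\begin{equation}\label{mu}
\begin{gathered}
R=3-\tfrac14g(\mu-1),\qquad\dot\mu=-\kappa(\mu-1)+\tfrac13R\mu(\mu+3),\\
\dot g/g=\kappa-4r-\tfrac13(2g+R)\mu .
\end{gathered}
\end{equation}

We claim that $\mu+3<\frac45\kappa$ on $I$. At a first point of equality we would have $\mu>-3$ and
\[
0\ge\frac{d}{d\sigma}\log\frac\kappa{\mu+3}=6\xi+\frac{\mu-9}4+\frac g{12}(\mu^2+3).
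\]
At that point the identity $6\xi=R-2g\mu/\kappa$ becomes
\[
3=6\xi+g\left(\frac{\mu-1}4+\frac{8\mu}{5(\mu+3)}\right).
\]
Multiply this by $\frac1{12}(\mu-9)$ and substitute for the middle term of the previous inequality. The result is
\[
0\ge\frac{(\mu+3)\xi}2+\frac{g\,Q(\mu)}{240(\mu+3)},\qquad Q(\mu)=25\mu^3+57\mu^2-333\mu+315 .
\]
But $Q'(\mu)=3(\mu+3)(25\mu-37)$, so $Q(\mu)\ge Q(\frac{37}{25})>28$ for $\mu\ge-3$. This contradiction proves the claim.

If $\mu=5$, then $R<3$, and the claim gives $\dot\mu<-4\kappa+5\cdot\frac45\kappa=0$. So $\mu<5$ on $I$, and \eqref{mu} gives
\[
\dot g/g\ge\kappa-4r-\tfrac53(2g+R).
\]
Thus $g$ cannot return to $0$ within the lifetime, and $t_2=t_*$. In particular $r$ is eventually decreasing, which excludes case (b) of Theorem \ref{ends}. In case (a) the right-hand side above tends to $+\infty$, which is incompatible with $g\to0$. So the shrinker is incomplete.
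\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Propositions \ref{mono} and \ref{nonmono}, completeness forces $\lambda b^2=-\frac94$. For that value the solution is \eqref{explicit}, which is complete. By \cite{HN} (see \cite[\S2.2 and Theorem 3.1]{HJN}), every complete $\Sp$-invariant soliton with principal orbit $\CP^3$ is given by some $\cS_\lambda(b,0)$, up to discrete symmetries.
\end{proof}

\begin{thebibliography}{HKP}

\bibitem[AW]{AW} M. Atiyah and E. Witten, \emph{M-theory dynamics on a manifold of $G_2$ holonomy}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1--106.

\bibitem[BC]{BC} R. Bamler and E. Chen, \emph{Degree theory for $4$-dimensional asymptotically conical gradient expanding solitons}, arXiv preprint, 2023.

\bibitem[FH]{FH} L. Foscolo and M. Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. \textbf{185} (2017), 59--130.

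\bibitem[HJN]{HJN} M. Haskins, R. Juneman and J. Nordstr\"om, \emph{$\Sp$-invariant expanders and shrinkers in Laplacian flow}, arXiv:2501.05437. Numbering follows the arXiv version.

\bibitem[HKP]{HKP} M. Haskins, I. Khan and A. Payne, \emph{Uniqueness of asymptotically conical gradient shrinking solitons in $G_2$-Laplacian flow}, Math. Ann. \textbf{391} (2025), 5033--5116.

\bibitem[HN]{HN} M. Haskins and J. Nordstr\"om, \emph{Cohomogeneity-one solitons in Laplacian flow: local, smoothly-closing and steady solitons}, arXiv:2112.09095. Numbering follows the arXiv version.

\bibitem[Kh]{Khan} I. Khan, \emph{$G_2$-Laplacian flow on complete asymptotically conical manifolds}, arXiv:2608.26042.

\bibitem[LMZ]{LMZ} H. Li, Y. Ma and K. Zheng, \emph{On the structure of complete $G_2$-solitons}, arXiv:2606.06619.

\bibitem[Sm]{Sm} J. Smillie, \emph{Competitive and cooperative tridiagonal systems of differential equations}, SIAM J. Math. Anal. \textbf{15} (1984), 530--534.

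\end{thebibliography}

\end{document}
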